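\documentclass[11pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}

\title[The exact largest probability for $k$ against one]{The exact largest probability of $X_1+\dots+X_k<2X_{k+1}$ for iid random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How often can twice one draw exceed the sum of $k$ others, if all draws are independent with the same law on $[0,\infty)$? For $k=3$ the answer, $0.400695\ldots$, was conjectured by Bellec and Fritz and proved by Zaytsev and Bellec with a computer-generated flag algebra certificate. We determine the answer for every $k\ge3$. It is the maximum of an explicit rational function of one variable, and is asymptotic to $1.4002\ldots/k$. The proof can be checked by hand. It also shows that lowering the coefficient $2$ to a nearby $c$ costs an amount of order $1/(k\log\frac1{2-c})$. So there is no plateau to the left of $2$, which was open for $k=3$. Finally, we find the exact value for every $k$ and every coefficient $1<c\le\sqrt2$.
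\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection*{$k$-against-one}
For $k\ge2$ and $c>0$ let
\[
 S_k(c)=\sup_\mu\Prob_{\mu^{\otimes(k+1)}}\bigl[X_1+\dots+X_k<cX_{k+1}\bigr],
\]
where $\mu$ ranges over the laws on $[0,\infty)$. Fritz \cite{MO} asked for $S_3(2)$. Bellec and Fritz \cite{BF} proved $S_2(2)=2/3$ and
\begin{equation}\label{eq:BF}
 S_3(2)\ \ge\ \max_{0<p<1}\frac{p(2-p)}{1+p+p^2+p^3}=0.400695\ldots,
\end{equation}
where the optimization over $p$ is due to V.~Yu. They conjectured equality, and this is the main theorem of Zaytsev and Bellec \cite[Theorem~1.1]{ZB}. The proof there checks four positive semidefinite matrices against $259$ patterns of four points, and is specific to $k=3$. To our knowledge, $S_k(2)$ was not known for any $k\ge4$. This paper determines it for all $k$.

\subsection*{The idea}
Take a law that is optimal among the laws on a finite set, with largest atom $1$, and call $(1/2,1]$ its top block. We compare it with the construction of \cite{BF}, in which the top block lies far above everything else. The given law can gain on the construction in two ways only. A point below the block can win while a point of the block is present, or a point of the block can beat three others in the block.

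The first gain is not available to the point $1$. But at an optimum every atom contributes exactly as much as the point $1$ does. We subtract one third of this identity from the objective. That choice cancels all terms with three draws in the block, and leaves an inequality about pairs of points. The second gain is then controlled by the 123 theorem of Alon and Yuster \cite{AY}. The number of draws enters only through a few scalar parameters, so all $k$ are treated at once.

\subsection{Results}
Throughout, $n=k+1$ and
\[
 A(\tau)=n\tau+2\binom n2\tau^2+2\binom n3\tau^3,\qquad
 Z(\tau)=(1+\tau)^n-1,\qquad
 \Lambda_n=\sup_{\tau>0}\frac{A(\tau)}{Z(\tau)}.
\]

\begin{theorem}[$k$ against one]\label{thm:main}
For every $k\ge3$,
\[
 S_k(2)=\frac{\Lambda_{k+1}}{k+1}
 =\max_{\tau>0}\frac{\tau+k\tau^2+\frac13k(k-1)\tau^3}{(1+\tau)^{k+1}-1}.
\]
\end{theorem}

For $k=3$ the substitution $p=1/(1+\tau)$ gives the value in \eqref{eq:BF}. The next values are $S_4(2)\approx0.3063$ and $S_5(2)\approx0.2496$. Taking $\tau=x/k$ gives
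\[
 \lim_{k\to\infty}kS_k(2)=\max_{x>0}\frac{x+x^2+x^3/3}{e^x-1}=1.4002\ldots.
\]

Whether $S_3$ is constant on an interval ending at $2$ is left open in \cite[Section~6.2]{ZB}. It is not, and we obtain the order of the deficit.

\begin{theorem}[No plateau to the left of two]\label{thm:left}
There is an absolute constant $C$ such that, for all $k\ge3$ and $3/2\le c<2$,
\[
 \frac{1}{C\,k\log\frac1{2-c}}\ \le\ S_k(2)-S_k(c)\ \le\ \frac{C}{k\log\frac1{2-c}}.
\]
\end{theorem}

The last result extends the first plateaus of $S_2$ and $S_3$ above $1$ \cite[Theorems~4.1 and~1.4]{ZB} to all $k$.

\begin{theorem}[The first plateau]\label{thm:plateau}
For every $k\ge2$ and $1<c\le\sqrt2$,
\[
 S_k(c)=\max_{\tau>0}\frac{\tau+k\tau^2}{(1+\tau)^{k+1}-1}.
\]
\end{theorem}

A natural analogue of Theorem~\ref{thm:main} can be stated for every integer coefficient. We have not proved it for coefficients above $2$; see Section~\ref{sec:open}.

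\subsection*{Related work}
\emph{Constructions.} Our lower bounds are the multiscale construction of \cite{BF}, evaluated for more draws.

\emph{Optimality constraints.} The sub-law and degree constraints of \cite[Section~5.1]{ZB} are used there inside semidefinite programs for $S_2$. Lemma~\ref{lem:opt} is their exact form on a finite set. The proof of Lemma~\ref{lem:graph} is an ordered version of Zykov's symmetrization \cite{Zykov}.

\emph{What is new here.} The new ingredients are the block inequality, Proposition~\ref{prop:block}, and the inequality for ordered graphs in Lemma~\ref{lem:graph}. Apart from textbook facts we use one outside result, the 123 theorem \cite[Theorem~1.1]{AY}: for iid real random variables $\xi,\xi'$,
\begin{equation}\label{eq:123}
 \Prob[|\xi-\xi'|\le2]\le3\,\Prob[|\xi-\xi'|\le1].
\end{equation}

\section{AI usage and verification}
This paper was written by an AI model. No computer search or formal verification was used. Every numerical constant in the proofs comes from an explicit function of one variable, displayed where it is needed.

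\section{Winners and scales}

\subsection{Counting winners}\label{sec:winners}
Fix $1<c\le2$. A coordinate $x_i$ of $(x_1,\dots,x_n)$ \emph{wins} if $\sum_{j\ne i}x_j<cx_i$. Let $N(x_1,\dots,x_n)$ be the number of winners. A winner exceeds a third of the total, so $N\le2$. Put $\Lambda(\mu)=\E_{\mu^{\otimes n}}N$. By exchangeability, $nS_k(c)=\sup_\mu\Lambda(\mu)$.

Winning is an open condition, and every law is a weak limit of finitely supported laws on $(0,\infty)$. By the portmanteau theorem, it suffices to prove upper bounds for such laws.

\subsection{The construction}\label{sec:construction}
Given $\tau>0$, put $p=1/(1+\tau)$. Let $X=\eta^DY$, where $\eta>0$ is small, $\Prob[D=i]=(1-p)p^i$ for $i\ge0$, and $Y$ is independent of $D$ with finitely many values in $(0,1]$. Among $n$ draws, exactly $j$ have the smallest value of $D$ with probability $\binom nj\tau^j/Z(\tau)$. For small $\eta$, the remaining draws do not spoil any win among these $j$.

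First take $Y=1$. There are $j$ winners when $j\le2$, which gives the lower bound in Theorem~\ref{thm:plateau}.

Next let $3/2\le c\le2$, and let $J\ge1$ be an integer with $4^{-J}\ge2-c$. Take $Y$ uniform on the points $y_i=1-4^{-i}$, $1\le i\le J$. Then $1<cy_1$ and $1+y_{i-1}<cy_i$. So there are $j$ winners when $j\le2$, and two winners when $j=3$ and the three values are distinct. Hence
\begin{equation}\label{eq:lower}
 nS_k(c)\ge(1-3/J)\Lambda_n .
\end{equation}

\subsection{A small example: The first plateau}
For $c\le\sqrt2$ it is enough to know which pairs of points have ratio less than $c$.

\begin{lemma}\label{lem:graph}
Let a finite totally ordered set carry positive weights $w$ of total $m$. Let $\sim$ be a reflexive symmetric relation such that $x<y<z$ and $x\sim z$ imply $x\sim y\sim z$. The neighborhood of each $x$ is then an interval. Let $\phi(x)$ be the weight below this interval, and let $\psi(x)$ be $\phi(x)$ plus the weight of the interval. Then
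\[
 \sum_xw(x)\,\frac{\psi(x)^n-\phi(x)^n}{\psi(x)-\phi(x)}\le m^n .
\]
\end{lemma}

\begin{proof}
Let $T$ be the neighborhood of the largest point; any two points of $T$ are related. We use induction on the number of points, and then on the number of points outside $T$. For $x\in T$, let $\sim_x$ be obtained by giving every point of $T$ the neighborhood of $x$, with no change among the other points. It satisfies the hypothesis.

Choose $x\in T$ with probability proportional to $w(x)$. On average, the contribution of $T$ to the sum is unchanged. For $y\notin T$, the value $\phi(y)$ is unchanged and the new $\psi(y)$ has the old one as its mean. The fraction equals $\sum_{i<n}\phi^i\psi^{n-1-i}$, which is convex in $\psi$. So it suffices to prove the bound for each $\sim_x$.

If the neighborhood of $x$ is larger than $T$, the second induction applies. Otherwise $T$ has no outside neighbors under $\sim_x$. It contributes $m^n-(m-w(T))^n$, and the first induction bounds the rest.
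\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plateau}]
Let $s$ be the claimed value, and let $\mu$ be finitely supported on $(0,\infty)$. Relate two atoms if the larger is less than $c$ times the smaller. If $x$ wins, all other draws are below $cx$. At most one of them exceeds $x/c$, since $2x/c\ge cx$. Given $x$, this has probability
\[
 \phi^k+k(\psi-\phi)\phi^{k-1}\le s\,\frac{\psi^n-\phi^n}{\psi-\phi},
\]
by the definition of $s$ with $\tau=(\psi-\phi)/\phi$; the case $\phi=0$ is trivial. Lemma~\ref{lem:graph} gives $S_k(c)\le s$, and Section~\ref{sec:construction} gives the reverse inequality.
\end{proof}

\section{Constraints from optimal laws}

From now on $n\ge4$ and $1<c\le2$.

\subsection{The top block}
Let $\mu$ be a finitely supported law with largest atom $1$. Put
\[
 B=(\tfrac12,1],\qquad L=(\tfrac12,\tfrac23],\qquad U=(\tfrac23,1],\qquad
 q=\mu(B),\qquad d(z)=\E N(z,X_2,\dots,X_n).
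\]
Let $Y,Y_1,Y_2,\dots$ be independent with law $\nu=\mu(\,\cdot\mid B)$. Call two points $x\ge x'$ of $B$ \emph{close} if $cx\le1+x'$, so that $x$ cannot win against $1$ and $x'$. Any two points of $L$ are close. Put
\[
 \beta=\Prob[\,Y_1,Y_2\text{ are close, and lie both in $L$ or both in $U$}\,].
\]

Suppose $q<1$. Let $W_1,W_2,\dots$ be further independent draws with law $\mu_0=\mu(\,\cdot\mid[0,\frac12])$, and put
\begin{equation}\label{eq:param}
 \tau=\frac q{1-q},\qquad\lambda_i=(n-i)\tau,\qquad\lambda=\lambda_3,\qquad
 \Gamma=\lambda_2\lambda_3,\qquad K=\max\{1,2/\Gamma\}.
\end{equation}
We split $\Lambda(\mu)$ and $d(1)$ by the number of points in $B$:
\begin{align*}
 F_j&=\binom nj\tau^j\,\E N(Y_1,\dots,Y_j,W_1,\dots,W_{n-j}),\\
 H_j&=j\binom nj\tau^j\,\E N(1,Y_2,\dots,Y_j,W_1,\dots,W_{n-j}),\qquad H=\sum_{j\ge1}H_j .
\end{align*}
Since $1-q=1/(1+\tau)$, we have
\begin{equation}\label{eq:split}
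 \sum_{j\ge0}F_j=(1+\tau)^n\Lambda(\mu),\qquad
 \sum_{j\ge1}jF_j=\tau Z'(\tau)\,\E d(Y),\qquad H=\tau Z'(\tau)\,d(1).
\end{equation}

Call $\mu$ \emph{optimal} if it has largest atom $1$ and maximizes $\Lambda$ among the laws on some finite subset of $(0,\infty)$. By Section~\ref{sec:winners} and scale invariance, $nS_k(c)$ is the supremum of $\Lambda$ over optimal laws.

\begin{lemma}\label{lem:opt}
Let $\mu$ be optimal and $\Lambda=\Lambda(\mu)$. Then $d(1)=\Lambda$. If $q<1$, then
\[
 \sum_{j\ge1}(3-j)F_j+KH\ \ge\ \Lambda\bigl(3Z+(K-1)\tau Z'\bigr).
\]
\end{lemma}

\begin{proof}
The derivative of $\Lambda$ in the mass at $z$ is $nd(z)$. So $d$ is constant on the atoms of $\mu$, and the constant is its mean $\Lambda$. By \eqref{eq:split}, $\sum jF_j=H=\Lambda\tau Z'$. Also $F_0=\Lambda(\mu_0)\le\Lambda$ by optimality, so $\sum_{j\ge1}F_j\ge\Lambda Z$.
\end{proof}

\subsection{The block inequality}
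The main step bounds the same quantity from above, without assuming optimality. Put $\bar\lambda=31/20$.

\begin{proposition}[Block inequality]\label{prop:block}
If $q<1$ and $\lambda\le\bar\lambda$, then
\[
 \sum_{j\ge1}(3-j)F_j+KH\ \le\ 3A+(K-1)\tau A'-3K\binom n3\tau^3\,\frac{\beta}{200}.
\]
\end{proposition}

It is proved in Section~\ref{sec:block}. We also need two estimates in one variable, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:K}
We have $1.35<\Lambda_n<2$. For every $\tau>0$, with $K$ as in \eqref{eq:param},
\[
 3A+(K-1)\tau A'\le\Lambda_n\bigl(3Z+(K-1)\tau Z'\bigr).
\]
\end{lemma}

\begin{lemma}\label{lem:heavy}
If $q=1$ or $\lambda\ge\bar\lambda$, then $d(1)\le\Lambda_n-10^{-4}$.
\end{lemma}

\subsection{From optimality to the exact value}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:left}]
We claim that every optimal law satisfies
\begin{equation}\label{eq:upper}
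 \Lambda(\mu)\le\Lambda_n-10^{-7}\beta .
\end{equation}
We may assume $\Lambda(\mu)>\Lambda_n-10^{-4}$. Since $d(1)=\Lambda(\mu)$, Lemma~\ref{lem:heavy} gives $q<1$ and $\lambda<\bar\lambda$. Lemma~\ref{lem:opt}, Proposition~\ref{prop:block} and Lemma~\ref{lem:K} then give
\[
 \bigl(\Lambda_n-\Lambda(\mu)\bigr)\bigl(3Z+(K-1)\tau Z'\bigr)\ge3K\binom n3\tau^3\frac\beta{200}.
\]
The second factor on the left is at most $3K\tau Z'$. Therefore
\[
 \Lambda_n-\Lambda(\mu)\ge\frac{\lambda_1\lambda_2\,\beta}{1200(1+\tau)^{n-1}}.
\]
Only points of $B$ can win when $1$ is present, so $4/3<d(1)\le1+\lambda_1$. Hence $\lambda_1\lambda_2\ge\frac23\lambda_1^2\ge2/27$. Moreover $\tau\le\lambda\le\bar\lambda$, so $(1+\tau)^n\le e^{\bar\lambda}(1+\bar\lambda)^3<80$. This proves \eqref{eq:upper}.

For $c=2$, \eqref{eq:upper} and \eqref{eq:lower} with $J\to\infty$ prove Theorem~\ref{thm:main}.

Now let $3/2\le c<2$. Points $1-g\ge1-g'$ are close exactly when $g'\le cg+2-c$. Cut $U$ at the points with $g=(2-c)(3/2)^i$, $i\ge0$, and add the piece $L$. This splits $B$ into at most $3+\log_{3/2}\frac1{2-c}$ pieces, in each of which any two points are close. By Cauchy--Schwarz, $\beta$ is at least the reciprocal of the number of pieces. So \eqref{eq:upper} gives the lower bound in Theorem~\ref{thm:left}. The upper bound follows from \eqref{eq:lower} with $J=\lfloor\log_4\frac1{2-c}\rfloor$, and is trivial when $J=0$.
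\end{proof}

\section{Proof of the block inequality}\label{sec:block}

\subsection{Reduction to pairs}
Put $R_j=W_1+\dots+W_j$, and define
\begin{gather*}
 G_2(t)=\tfrac{n-3}{n-2}\,\Prob[R_{n-2}\ge t],\qquad G_3(t)=\Prob[R_{n-3}\ge t],\\
 \gamma(x)=\tfrac{n-3}{n-1}\,\Prob[\text{some $W_i$ wins in }(x,W_1,\dots,W_{n-1})],\\
 Q=\Prob[Y_1+Y_2+Y_3+R_{n-4}<c],\qquad Q'=\Prob[Y_1+Y_2+Y_3+R_{n-4}<cY_4].
\end{gather*}
A point $W_i$ cannot win when the point $1$, or two points of $B$, are present. Nobody wins when five points lie in $B$. Writing $Y_+\ge Y_-$ for the sorted pair $Y_1,Y_2$, we get
\begin{align*}
 F_1&\le n\tau\bigl(1+\tfrac{n-1}{n-3}\E\gamma(Y)\bigr),&
 H_1&\le n\tau,\\
 F_2&\le\tbinom n2\tau^2\bigl(2-\tfrac{n-2}{n-3}\E G_2(2Y_--Y_+)\bigr),&
 H_2&\le2\tbinom n2\tau^2\bigl(2-\tfrac{n-2}{n-3}\E G_2(2Y-1)\bigr),\\
 F_4&=4\tbinom n4\tau^4Q',&
 H_4&=4\tbinom n4\tau^4Q,
\end{align*}
and $F_j=H_j=0$ for $j\ge5$. Among $1,Y_+,Y_-$ the last cannot win, so
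\[
 H_3\le3\tbinom n3\tau^3\bigl(2-\E G_3(cY_+-1-Y_-)-\E G_3(2-Y_+-Y_-)\bigr).
\]
The term $F_3$ has coefficient zero in the proposition.

Put $\kappa=2/(K\Gamma)$, $\theta=1/\lambda$ and $\theta'=1/(K\lambda)$. For $x\ge x'$ in $B$ define the \emph{score}
\begin{align*}
 \Psi(x,x')={}&G_3(cx-1-x')+G_3(2-x-x')+\theta\bigl(G_2(2x-1)+G_2(2x'-1)\bigr)\\
 &+\theta'G_2(2x'-x)-\kappa\bigl(\gamma(x)+\gamma(x')\bigr).
\end{align*}
Adding the bounds above gives
\begin{equation}\label{eq:reduce}
 \sum_{j\ge1}(3-j)F_j+KH\le3A+(K-1)\tau A'
 -3K\binom n3\tau^3\Bigl[\E\Psi(Y_+,Y_-)-\frac\lambda3\Bigl(Q-\frac{Q'}K\Bigr)\Bigr].
\end{equation}
We must show that the bracket is at least $\beta/200$. Let $l=\nu(L)$ and $u=\nu(U)$. Let $\beta_U$ be the probability that $Y_1,Y_2$ are close and both in $U$. Let $\beta_{UL}$ be the probability that they are close, with one in $U$ and one in $L$. Thus $\beta=l^2+\beta_U$.

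\subsection{The score of a pair}

\begin{lemma}\label{lem:pairs}
$\E\Psi(Y_+,Y_-)\ge0.49\,\beta_U+0.5\,\beta_{UL}+0.958\,l^2-0.216\,l(l-u)_+$.
\end{lemma}

\begin{proof}
\emph{Step 1: Single points.} For $x\in B$ put
\[
 \varepsilon=\Prob[W_1>x/2],\quad s=(n-3)\varepsilon,\quad w=(1-\varepsilon)^{n-3},\quad
 a=ws,\quad b=\tfrac12ws^2,\quad\delta=1-w.
\]
Primes on these letters refer to $x'$. We have $w\le e^{-s}$, so $a+b\le\delta$. Also $\delta\le\delta'$ when $x\ge x'$.

Suppose $W_i$ wins in $(x,W_1,\dots,W_{n-1})$. Then $W_i>x/2$, and the other $W_j$ sum to less than $1-x$. So at most one of them exceeds $x/2$, and none does if $x\in U$. Exactly one of $n-1$ draws exceeds $x/2$ with probability $\frac{n-1}{n-3}a(1-\varepsilon)$, and exactly two with probability $\frac{n-1}{n-3}a\frac{(n-2)\varepsilon}2$. Hence
\begin{equation}\label{eq:gamma}
 \gamma(x)\le a\ \text{ on }U,\qquad\gamma(x)\le a+b\ \text{ on }L.
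\end{equation}
Among $n-2$ draws, the corresponding probabilities are $\frac{n-2}{n-3}a$ and at least $\frac{n-2}{n-3}b$. Hence
\begin{equation}\label{eq:G}
 G_2(x/2)\ge a+b,\qquad G_2(x)\ge b,\qquad G_3(x/2)\ge\delta .
\end{equation}

The parameters satisfy $\kappa\le1$, $\theta\ge\theta'$ and $\theta\theta'\ge\kappa/2$, the last because $\Gamma\ge\lambda^2$. So $\theta\ge\kappa/\sqrt2$ and $\theta+\theta'/2\ge\sqrt\kappa\ge\kappa$. With $\sigma=(\kappa-\theta)_+$ this gives $\sigma<0.293$ and $\theta'\ge2\sigma$. Define
\[
 f=(a-b)_+\ \text{ on }U,\qquad f=\sigma a\ \text{ on }L.
\]
By \eqref{eq:G}, $G_2(2x'-x)\ge G_2(x')\ge(b+b')/2$. Also $G_2(2x-1)\ge b$, and $G_2(2x-1)\ge a+b$ for $x\in L$, where $2x-1\le x/2$. Together with \eqref{eq:gamma}, these give
\begin{equation}\label{eq:psi}
 \Psi(x,x')\ge G_3(cx-1-x')+G_3(2-x-x')-f-f'.
\end{equation}
The maxima over $s\ge0$ of $e^{-s}(s-s^2/2)$, $se^{-s}$ and $e^{-s}(s-3s^2/2)$ are less than $0.231$, $0.368$ and $1/8$. Using $\delta\ge a+b$, we obtain $f\le\delta$ and
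\begin{equation}\label{eq:f}
 f\le\min\{0.231,\ \tfrac\delta2+\tfrac1{16}\}\ \text{ on }U,\qquad
 2f\le\min\{0.216,\ \tfrac\delta2+\tfrac1{16}\}\ \text{ on }L.
\end{equation}

\emph{Step 2: Close pairs.} Put $\tilde\Psi=\Psi-f'$ if $x\in U$ and $x'\in L$, put $\tilde\Psi=\Psi+f+f'$ if both points are in $L$, and put $\tilde\Psi=\Psi$ if both are in $U$. Then
\begin{equation}\label{eq:transfer}
 \E\Psi-\E\tilde\Psi=2(u-l)\int_Lf\,d\nu\ge-0.216\,l(l-u)_+.
\end{equation}
For a close pair, the first term of \eqref{eq:psi} is $1$. So $\tilde\Psi$ is at least $0.538$, $0.553$ or $1$, according as the pair has zero, one or two points in $L$.

Let $I=(\frac45,\frac89)$ and $I'=(\frac35,\frac57)$. Any two points of $I$ are close, and so are any two points of $I'$. For $x,x'\in I$ we also have $2-x-x'\le x'/2$. So the second term of \eqref{eq:psi} is at least $\delta'\ge(\delta+\delta')/2$, and \eqref{eq:f} gives $\tilde\Psi\ge7/8$.

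\emph{Step 3: Other pairs.} Suppose $x\ge x'$ are not close. Then $x'<2x-1$, and in particular $x\in U$. We show that either $\tilde\Psi\ge0$, or
\begin{equation}\label{eq:exc}
 x\in I,\qquad x'\in I',\qquad 2x-1-x'\le x'/2 .
\end{equation}
In case \eqref{eq:exc} the first term of \eqref{eq:psi} is at least $\delta'$, so \eqref{eq:f} gives $\tilde\Psi\ge-1/8$.

First let $x'\in U$. Then $2x-1-x'\le1-x'\le x'/2$, so the first term of \eqref{eq:psi} is at least $f'$. If $x'\ge2-\frac32x$, the second term is at least $G_3(x/2)\ge f$, and $\tilde\Psi\ge0$. Otherwise $\frac23<x'<\min\{2x-1,2-\frac32x\}$. This forces $\frac56<x<\frac89$ and $x'<\frac57$, so \eqref{eq:exc} holds.

Now let $x'\in L$. The definition of $\Psi$, with \eqref{eq:gamma} and \eqref{eq:G}, gives
\[
 \tilde\Psi\ge G_3(2x-1-x')+2\sigma G_2(2x'-x)-a-2\sigma(a'+b').
\]
There are three cases.
\begin{itemize}
\item If $x\ge\frac32x'$, then $G_2(2x'-x)\ge a'+b'$. Also $2x-1-x'\le x/2$, so the first term is at least $a$. Hence $\tilde\Psi\ge0$.
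\item If $\frac43x'\le x<\frac32x'$, then $2x-1-x'<2x'-1\le x'/2$ and $2x'-x\le x/2$. Hence $\tilde\Psi\ge(1-2\sigma)(\delta'-a)\ge0$.
\item If $x<\frac43x'$, then again $2x-1-x'\le x'/2$. The inequalities $\frac34x<x'<2x-1$ and $x'\le\frac23$ force $x\in I$ and $x'\in I'$. So \eqref{eq:exc} holds.
\end{itemize}

\emph{Step 4: Averaging.} The pairs in \eqref{eq:exc} lower $\E\tilde\Psi$ by at most
\[
 \tfrac14\nu(I)\nu(I')\le\tfrac38\nu(I)^2+\tfrac1{24}\nu(I')^2.
\]
So subtract $3/8$ from the bound of Step~2 for pairs in $I$, and $1/24$ for pairs in $I'$. The three kinds of close pairs keep at least $0.49$, $0.5$ and $0.958$. Now apply \eqref{eq:transfer}.
\end{proof}

\subsection{Four points in the block}

\begin{lemma}\label{lem:four}
If $\lambda\le\bar\lambda$, then
\[
 \frac\lambda3\Bigl(Q-\frac{Q'}K\Bigr)\le0.48\,\beta_U+0.5\,\beta_{UL}+0.953\,l^2-0.216\,l(l-u)_+ .
\]
\end{lemma}

\begin{proof}
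Write $Q=Q_1+Q_2+Q_3$, where $Q_i$ is the part with exactly $i$ of $Y_1,Y_2,Y_3$ in $L$. Three points of $U$ have sum above $2$, so there is no other part. If $l=0$ then $Q=0$, so assume $l>0$.

\emph{One point in $L$.} Put $m=\nu(\frac23,\frac56]$ and $m'=\nu(\frac23,\frac34]$. The two points of $U$ have sum below $3/2$. So both are below $5/6$, and one is below $3/4$. Thus $Q_1\le3lm'(2m-m')$. The definition of closeness gives $\beta_U\ge m^2$ and $\beta_{UL}\ge2lm'$. Therefore
\[
 \tfrac\lambda3Q_1-\tfrac12\beta_{UL}\le lm'(2\bar\lambda m-1-\bar\lambda m')
 \le\frac{(1-m)(3.1m-1)_+^2}{6.2}.
\]
For $y=1/m\in[1,3.1]$ we have
\[
 (1-1/y)(3.1-y)^2\le\tfrac49(y-\tfrac34)(3.1-y)^2\le\tfrac49\cdot\tfrac4{27}\cdot2.35^3<0.86.
\]
Hence
\begin{equation}\label{eq:Q1}
 \tfrac\lambda3Q_1\le0.5\,\beta_{UL}+0.14\,\beta_U .
\end{equation}

\emph{At least two points in $L$.} Condition on $Y_1,Y_2\in L$ and on $R_{n-4}$. Put $t=Y_1+Y_2+R_{n-4}>1$ and
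\[
 V=\{x\in U:x+t<c\},\qquad\rho=\nu(V),\qquad
 \omega=\nu^{\otimes2}\{(x,x')\in U^2:x'+t<cx\}.
\]
If $1-g,1-g'\in V$, then $g,g'>0$. If moreover $g'\ge4g$, then
\[
 1-g'+t<c-(g'-g)\le c(1-g),
\]
so the pair is counted in $\omega$. If instead $g\le g'\le2g$, the pair is close. Applying \eqref{eq:123} to $\log_2(1-Y)$, conditioned on $Y\in V$, gives
\[
 \omega\ge\tfrac12(\rho^2-3\beta_U).
\]
Since $Q_3\le l^3$, and there are three choices for the summand that lies in $U$,
\begin{equation}\label{eq:Q23}
 \frac\lambda3\Bigl(Q_2+Q_3-\frac{Q'}K\Bigr)\le
 \E\Bigl[\mathbf 1\{Y_1,Y_2\in L\}\Bigl(\frac{\lambda l}3+\lambda\rho-\frac\lambda K\omega\Bigr)\Bigr].
\end{equation}

Put $\alpha=\min\{\bar\lambda,2/(9l^2)\}$ and $\alpha_0=\min\{\alpha,\lambda/K\}$. We have $2\lambda-\lambda/K\le\bar\lambda$. This is clear if $K=1$. Otherwise $\lambda/K\ge\lambda^3/2$, and $2\lambda-\lambda^3/2\le8/\sqrt{27}<\bar\lambda$. It follows that $\alpha-\alpha_0\le2(\bar\lambda-\lambda)$. Since $\rho\le u\le1$ and $\alpha\le\bar\lambda$,
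\[
 \lambda\rho-\frac\lambda K\omega
 \le\lambda\rho-\frac{\alpha_0}2\rho^2+\frac32\alpha\beta_U
 \le\bar\lambda\rho-\frac\alpha2\rho^2+\frac32\alpha\beta_U
 \le\bar\lambda u-\frac\alpha2u^2+\frac{\beta_U}{3l^2}.
\]
So \eqref{eq:Q23} is at most $l^2\Theta+\beta_U/3$, where $\Theta=\bar\lambda(1-\frac23l)-\frac\alpha2u^2$. With $r=u/l$, it remains to show that
\[
 \Theta+0.216(1-r)_+\le0.953 .
\]
If $\alpha=\bar\lambda$, then $r>1$ and $\Theta=\bar\lambda(\frac13+\frac23u-\frac12u^2)\le\frac59\bar\lambda<0.87$. Otherwise $\frac\alpha2u^2=r^2/9$. The convex function $l=1/(1+r)$ lies above its tangents $(21-9r)/25$ and $(3-r)/4$. These give, respectively,
\begin{align*}
 \Theta+0.216(1-r)&\le0.898+0.156r-r^2/9<0.953,\\
 \Theta&\le0.775+0.259r-r^2/9<0.93 .
\end{align*}
Adding \eqref{eq:Q1} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
By Lemmas~\ref{lem:pairs} and~\ref{lem:four}, the bracket in \eqref{eq:reduce} is at least $0.01\beta_U+0.005\,l^2\ge\beta/200$.
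\end{proof}

\section{Open problems}\label{sec:open}

\subsection{Larger integer coefficients}
Let $m\ge2$ be an integer and $n=k+1\ge m+2$. The construction of Section~\ref{sec:construction}, with $y_i=1-(2m)^{-i}$, gives
\[
 nS_k(m)\ge\max_{\tau>0}\frac{\sum_{j=1}^{m+1}\min\{j,m\}\binom nj\tau^j}{(1+\tau)^n-1}.
\]
Theorem~\ref{thm:main} is equality for $m=2$. We conjecture equality for all $m$. Our reduction to pairs uses the bound $N\le2$, and does not apply when $m\ge3$.

\subsection{Discontinuities below two}
By Theorem~\ref{thm:left}, for $k\ge3$ the function $S_k$ takes infinitely many values in every left neighborhood of $2$. Does it have infinitely many jumps there? For $k=3$, this would solve one of the problems in \cite[Section~7.1]{ZB}.

\appendix
\section{The estimates in one variable}\label{app}

Here $\lambda_i$, $\Gamma$ and $K$ are the functions of $\tau$ in \eqref{eq:param}. Direct expansion gives
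\begin{equation}\label{eq:M}
 \frac{A'}n=1+2\lambda_1+\lambda_1\lambda_2,\qquad
 (1+\tau)\frac{A'}n-A=M:=1+\lambda_1\Bigl(1-\frac\Gamma3\Bigr).
\end{equation}

\subsection{Proof of Lemma~\ref{lem:K}}

\subsubsection{The value of the maximum}
At $\tau=1/(n-1)$ we have $\lambda_1=1$ and $\lambda_2\ge2/3$, and
\[
 \frac AZ\ge\frac{2+\lambda_2/3}{3/2+\lambda_2(e-5/2)}>1.35 .
\]
The ratio $A/Z$ is less than $2$, and tends to $1$ at $0$ and to $0$ at infinity. So $1.35<\Lambda_n<2$, and the supremum is attained at some $\tau_*$.

\subsubsection{The location of the maximum}
We claim that $\Gamma(\tau_*)\ge2.18$. For $0<v<2$, the coefficients of $vZ-A$ change sign at most twice. By Descartes' rule, $A/Z$ takes no value three times. It therefore suffices to show that $(A/Z)'>0$ at the point where $\Gamma=2.18$.

By \eqref{eq:M}, this derivative has the sign of $(1+\tau)^{n-1}M-A'/n$. Write $(1+\tau)^{n-1}=1+\lambda_1P$ and $\zeta=1-\Gamma/3=0.82/3$. We need
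\begin{equation}\label{eq:deriv}
 P(1+\zeta\lambda_1)>2-\zeta+\lambda_2 .
\end{equation}
At this point $\tau<1.05$ and $(n-\frac52)\tau\ge\sqrt\Gamma>1.476$. Thus $\lambda_i\ge1.476-(i-\frac52)\tau$, and $\lambda_2=1.476+\tau/2+t$ with $t\ge0$. Use the binomial theorem and the inequality $\prod_{i=1}^j(y-t_i)_+\ge y^j-y^{j-1}\sum_it_i$, valid for $y>0$ and $t_i\ge0$. They give
\[
 P\ge1+\frac{\lambda_2}2+\frac\Gamma6\Bigl(1+\frac{\lambda_4}4+\frac{\lambda_4\lambda_5}{20}+\frac{\lambda_4\lambda_5\lambda_6}{120}\Bigr)
 \ge2.2847-0.043\tau+\frac t2 .
\]
Also $1+\zeta\lambda_1\ge1.4034+0.41\tau+0.27t$. So the left side of \eqref{eq:deriv} is at least $3.206+0.85\tau+t$. The right side is at most $3.203+\tau/2+t$, which proves the claim.

\subsubsection{The inequality}
Put $\Delta=\Lambda_nZ-A=\sum_j\Delta_j\tau^j$, which is nonnegative for $\tau\ge0$. We must show $3\Delta+(K-1)\tau\Delta'\ge0$. This is clear if $K=1$, so assume $\Gamma<2$. Then $z=\tau/\tau_*<1$ and $\Gamma\ge2.18z^2$.

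Polynomial division gives $\Delta=\tau(\tau-\tau_*)^2h(\tau)$, where $h$ has coefficients
\[
 h_i=\sum_{j\ge i+3}(j-i-2)\Delta_j\tau_*^{\,j-i-3}.
\]
We have $\Delta_1>0$, $\Delta_3<0$, and $\Delta_j>0$ for $4\le j\le n$. Hence $h_0=\Delta_1/\tau_*^2>0$ and $h_i\ge0$ for all $i$. Comparing the formulas for $h_0$ and $h_1$ term by term gives $2\tau_*h_1\ge h_0$. So $\tau h'/h\ge1-h_0/h\ge z/(2+z)$, and
\[
 \frac{\tau\Delta'}{\Delta}\ge3-\frac2{1-z}+\frac z{2+z}.
\]
We need this to be at least $-3/(K-1)=3-6/(2-\Gamma)$. Using $\Gamma\ge2.18z^2$ and clearing denominators, it suffices that
\[
 4-8z+0.72z^2+2.18(z^3+z^4)\ge0 .
\]
The tangent at $z=0.73$ gives $z^3+z^4\ge3.154z-1.63$. So the left side is at least $0.4466-1.125z+0.72z^2$, whose discriminant is negative. \qed

\subsection{Proof of Lemma~\ref{lem:heavy}}
If $q=1$, only the point $1$ can win, so $d(1)\le1$. Let $q<1$ and $\lambda\ge\bar\lambda$. Put $v=\nu(\frac12,\frac34]$, and let $P_j$ be the probability that exactly $j$ of $n-1$ draws lie in $B$. Two points of $(\frac12,\frac34]$ are close, and three points of $B$ with sum below $2$ include two points of $(\frac12,\frac34]$. Hence
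\[
 d(1)\le P_0+2P_1+(2-v^2)P_2+(3v^2-2v^3)P_3 .
\]
We have $P_3\ge\frac{\bar\lambda}3P_2$ and $3v^2-2v^3\le1$. Moreover
\[
 \frac{\bar\lambda}3(3v^2-2v^3)-v^2\le\frac{(\bar\lambda-1)^3}{3\bar\lambda^2}<0.024 .
\]
Therefore
\[
 d(1)\le\bar d:=P_0+2P_1+(2.024-\bar\lambda/3)P_2+P_3 .
\]
The derivative of $\bar d$ in $q$ is at most $(n-1)(1-q)^{n-2}(1-0.49\lambda_2-\Gamma/4)$, which is negative for $\lambda\ge\bar\lambda$. So we may evaluate $\bar d$ at $\lambda=\bar\lambda$. There $\tau\le1.55$, $\lambda_2=1.55+\tau$ and $\lambda_1=1.55+2\tau$. By \eqref{eq:M},
\begin{align*}
 (1+\tau)^n\bar d&=A+M+0.012(1+\tau)\lambda_1\lambda_2\\
 &\le A+1+(1.55+2\tau)(0.218-0.46\tau)\le\Lambda_nZ+1.34 .
\end{align*}
Since $\Lambda_n>1.35$ and $(1+\tau)^n<80$, we get $\bar d\le\Lambda_n-0.01/80<\Lambda_n-10^{-4}$. \qed

\begin{thebibliography}{9}
\bibitem{AY} N.~Alon and R.~Yuster, \emph{The 123 theorem and its extensions}, J. Combin. Theory Ser. A \textbf{72} (1995), 322--331.
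\bibitem{BF} P.~C.~Bellec and T.~Fritz, \emph{On maximizing the probability of a linear inequality between iid random variables}, arXiv:2412.15179.
\bibitem{MO} T.~Fritz, \emph{How large can $\Prob[X_1+X_2+X_3<2X_4]$ get?}, MathOverflow question 474916 (2024).
\bibitem{ZB} A.~Zaytsev and P.~C.~Bellec, \emph{Flag algebras and the exact largest probability of a linear inequality between iid random variables}, arXiv:2611.29223 (2026).
\bibitem{Zykov} A.~A.~Zykov, \emph{On some properties of linear complexes}, Mat. Sbornik N.S. \textbf{24(66)} (1949), 163--188.
\end{thebibliography}

\end{document}
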